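\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tautwo}{\tau^{(2)}}
\newcommand{\Htwo}{H^{(2)}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rdet}{\operatorname{det}^{\mathrm r}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On the growth of twisted $L^2$-torsion for 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a compact orientable irreducible 3-manifold with infinite fundamental group and empty or incompressible toral boundary, other than a closed graph manifold. We determine the growth of the twisted $L^2$-torsion of $N$ along every meromorphic family of $\SL(2,\C)$-representations, and so at every ideal point of the character variety. Up to a bounded factor, the torsion has a pole whose order is half the least complexity of a surface dual to the Culler--Shalen tree. For diagonal families this is the theorem that the degree of the $L^2$-Alexander torsion is the Thurston norm.
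\end{abstract}

\maketitle

\section{Introduction}

Throughout, $N$ is a compact connected orientable irreducible 3-manifold whose boundary is empty or a union of incompressible tori, and $G=\pi_1(N)$ is infinite. The $L^2$-torsion of $N$ measures the volume of its hyperbolic pieces \cite[Theorem 4.3]{Luc02}. Twisting it by the characters $t^\phi$, with $\phi\in H^1(N;\mathbb R)$, gives the $L^2$-Alexander torsion of Li--Zhang \cite{LZ06} and Dubois--Friedl--L\"uck \cite{DFL16}. This function of $t$ is positive \cite{Liu17,Luc18} and continuous \cite{Liu17}. Its best known property, due to Liu \cite{Liu17} and Friedl--L\"uck \cite{FL19}, is that its growth at $0$ and $\infty$ recovers the Thurston norm of $\phi$.

More generally, each representation $\rho:G\to\SL(n,\C)$ has a twisted $L^2$-torsion $\tautwo(N,\rho)$. B\'enard and Raimbault \cite{BR22} showed that it is real analytic near the holonomy of a hyperbolic structure. Duan \cite{Dua22} proved that it is always positive, and that it is continuous on upper triangular representations. Here we find, for $n=2$, the counterpart of the Thurston norm theorem.

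Let $\mathcal O$ be the ring of germs of holomorphic functions at $0\in\C$, and let $K$ be its field of fractions. A homomorphism $\rho:G\to\SL(2,K)$ is a family of representations $\rho_z$, defined for small $z\ne0$ and meromorphic at $0$. Such families arise at every ideal point of a curve of characters. Following Culler and Shalen \cite{CS83}, let $G$ act through $\rho$ on the Bruhat--Tits tree $T$ of $\SL(2,K)$.

A \emph{dual surface} for $\rho$ is a compact two-sided properly embedded surface $S\subset N$, possibly empty, with an equivariant labeling of the components of $\wt N\setminus\wt S$ by vertices of $T$. The labels on the two sides of each component of $\wt S$ must be adjacent. Equivalently, $\wt S$ is the transverse preimage of the edge midpoints under an equivariant map $\wt N\to T$. Let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over the components of $S$, and put
\[
x_N(\rho):=\min\{\chi_-(S)\mid S\text{ is a dual surface for }\rho\}.
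\]
Our main result is that the torsion computes this number.

\begin{thm}\label{A}
Suppose that $N$ is not a closed graph manifold. For every homomorphism $\rho:G\to\SL(2,K)$ there is a constant $C>0$ such that
\[
C^{-1}\,|z|^{-x_N(\rho)/2}\ \le\ \tautwo(N,\rho_z)\ \le\ C\,|z|^{-x_N(\rho)/2}
\]
for all sufficiently small $z\neq0$.
\end{thm}

There is no hypothesis on the dual surfaces or on the limiting representations of their complementary pieces. For $\rho_z=z^\phi\oplus z^{-\phi}$ the statement is the theorem of Liu and Friedl--L\"uck for the integral class $\phi$. Since the torsion is multiplicative under finite covers, so is $x_N(\rho)$. This extends Gabai's covering formula for the Thurston norm \cite{Gab83}. For graph manifolds the torsion is given by a closed formula in \cite{Dua22}.

The proof also gives a statement about classical torsion, parallel to the theorem of Friedl and Vidussi \cite{FV15} that twisted Alexander polynomials detect the Thurston norm.

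\begin{thm}\label{B}
In the situation of Theorem \ref{A}, there is a representation $\alpha:G\to\operatorname{U}(d)$ with finite image such that the Reidemeister torsion of $N$ twisted by $\alpha\otimes\rho_z$ is defined for small $z\ne0$ and has a pole of order exactly $d\cdot x_N(\rho)/2$ at $z=0$.
\end{thm}

The closest earlier work on non-abelian ideal points concerns classical torsion. Under hypotheses on the dual surface, B\'enard bounded the order of the adjoint torsion form in terms of Euler characteristic \cite{Ben16}, and gave a criterion for the acyclic torsion to have a pole \cite{Ben17}. Kitayama \cite{Kit14} studied twisted Alexander polynomials at ideal points that give norm-minimizing surfaces.

To prove Theorem \ref{A}, we use a dual surface $S$ to rescale the twisted chain complex so that it has a limit at $z=0$. The limit splits over the pieces $M$ of $N$ cut along $S$. Each piece carries a two-dimensional representation, with a line attached to each boundary component of $\wt M$. Everything comes down to showing that the resulting complex is $L^2$-acyclic when $S$ has least complexity. If only two lines occur, this is essentially Herrmann's theorem on taut sutured manifolds \cite{Her18}. In general there are infinitely many lines, and the rank of the complex could a priori drop for special values of their cross-ratios.

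The main new step, Theorem \ref{sep}, rules this out. In a handlebody, a square summable cocycle maps each meridian to a polygon in $\C^2$. We show that all holomorphic moments of the polygon vanish. This forces the sides in each direction to close up separately, and reduces the problem to one line at a time. The moment condition is borrowed from the theory of boundaries of analytic varieties \cite{HL75}. The outcome resembles the Lov\'asz--Cherkassky theorem on multiflows in graphs \cite[Chapter 73]{Sch03}. The argument needs the boundary conditions to be lines, and we do not obtain a formula for $n\ge3$.

Section \ref{s2} collects the algebraic tools and a uniform estimate for determinants. Section \ref{s3} shows that minimality of a piece survives in finite covers. Section \ref{s4} proves the acyclicity theorem, and Section \ref{s5} deduces Theorems \ref{A} and \ref{B}.

\section{Notation and some facts about twisting}\label{s2}

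\subsection{Twisted complexes}

Let a countable group $\Gamma$ act freely on a set $I$ with finitely many orbits, and compatibly on a family $(A_i)_{i\in I}$ of finite-dimensional complex vector spaces. Then $\bigoplus A_i$ is a finitely generated free $\C\Gamma$-module. Choose a $\Gamma$-invariant family of Hermitian norms on the $A_i$. The \emph{square summable} elements of $\prod A_i$ form the $l^2$-completion of the module, which does not depend on this choice. \emph{Twisting} by a finite-dimensional representation $E$ replaces $A_i$ by $A_i\otimes E$, with the diagonal action. We write $b_p$ and $b^p$ for the $L^2$-Betti numbers of chain and cochain complexes.

\begin{thm}[Boschheidgen--Jaikin-Zapirain {\cite[Theorem 1.1]{BJ22}}]\label{twist}
If $\Gamma$ is sofic, for instance residually finite, then twisting by $E$ multiplies the von Neumann rank of every matrix over $\C\Gamma$ by $\dim E$. Hence it multiplies all $L^2$-Betti numbers by $\dim E$.
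\end{thm}

All groups below are residually finite. For a compact pair $(X,Y)$ with a $\Gamma$-covering, $\Htwo_*(X,Y)$ denotes homology with coefficients in the algebra $\mathcal U(\Gamma)$ of affiliated operators. These modules have the $L^2$-Betti numbers as their dimensions, and they vanish exactly when their dimensions do. We freely use exact sequences, Poincar\'e--Lefschetz duality, induction to larger groups and restriction to subgroups of finite index; see \cite[Chapters 1 and 8]{Luc02}.

As in \cite{Dua22}, the torsion of a finite based complex is
\[
\tautwo(C)=\prod_p(\det\partial_p)^{(-1)^p},
\]
where $\det$ is the Fuglede--Kadison determinant. It is set to $0$ unless $C$ is $L^2$-acyclic and of determinant class. The number $\tautwo(N,\rho)$ is the torsion of $C_*(\wt N)$ twisted by $\rho$. Changing the basis of $C_p$ by a complex matrix of determinant $a$ multiplies the torsion by $|a|^{(-1)^p}$. We use the same exponents for Reidemeister torsion. We write $f\asymp g$ if $f/g$ stays between two positive constants near $0$.

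\subsection{A uniform estimate for determinants}

Let $\rdet A$ be the regular determinant of a square matrix $A$. It equals $\det A$ if $A$ is injective and of determinant class, and $0$ otherwise. For $\psi:\Gamma\to\Z$ and $t>0$, let $\kappa_t$ be the automorphism $g\mapsto t^{\psi(g)}g$ of $\C\Gamma$. The \emph{Novikov ring} of $\psi$ consists of the series whose support meets each set $\{\psi\le r\}$ in finitely many elements.

\begin{thm}[Liu {\cite[Theorem 5.1]{Liu17}}]\label{liu}
Let $\Gamma$ be finitely generated and residually finite, and let $A$ be a square matrix over $\C\Gamma$. Then $\rdet(\kappa_tA)$ is either identically zero, or positive with logarithm convex in $\log t$.
\end{thm}

\begin{thm}[Kielak]\label{kielak}
Let $\Gamma$ be an infinite finitely generated virtually RFRS group, and let $A$ be a square matrix over $\C\Gamma$ that is injective on the $l^2$-completion. There are a subgroup $\Gamma_1$ of finite index and an epimorphism $\psi:\Gamma_1\to\Z$ such that $A$, viewed as a matrix over $\C\Gamma_1$, is invertible over the Novikov ring of $\psi$.
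\end{thm}

This is \cite[Theorem 5.2]{Kie20} for rational coefficients. Over an arbitrary field it holds for matrices invertible over the Hughes-free division ring; see \cite{JZ21} and \cite[Proposition 3.2]{Fis24}. Over $\C$, that ring computes von Neumann rank by \cite{JL20}.

If $N$ is not a closed graph manifold, then $G$ is virtually RFRS and $N$ has a finite cover that fibers over the circle. This is due to Agol, Wise and Przytycki--Wise \cite{Ago08,Ago13,PW18}; see \cite{AFW15} for an account.

\begin{lem}\label{bounded}
Let $\Gamma$ be as in Theorem \ref{kielak}. Let $C(s)$ be a family of based complexes on fixed finitely generated free $\C\Gamma$-modules, of finite length. Suppose the differentials are supported in a fixed finite subset of $\Gamma$ and are continuous in $s$. If $C(0)$ is $L^2$-acyclic, then $\tautwo(C(s))\asymp1$.
\end{lem}

\begin{proof}
Let $\Delta_p(s)$ be the Laplacians of $C(s)$. When their regular determinants are positive, the torsion is $\prod_p(\rdet\Delta_p(s))^{(-1)^pp/2}$. Each determinant is bounded above near $s=0$, because the operator norms are. So it suffices to bound $\rdet A(s)$ from below, where $A(s)=\bigoplus_p\Delta_p(s)$.

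Apply Theorem \ref{kielak} to $A(0)$. Restriction to $\Gamma_1$ raises determinants to a fixed power, so we may work over $\Gamma_1$. Truncating the Novikov inverse gives a matrix $B$ over $\C\Gamma_1$ such that $A(0)B-I$ is supported in $\{\psi>0\}$. Fix $t$ so small that $\|\kappa_t(A(0)B)-I\|<1/4$. Then $\|\kappa_t(A(s)B)-I\|<1/2$ for small $s$. Hence $\rdet\kappa_tA(s)$ has a positive lower bound. By Theorem \ref{liu},
\[
(\rdet\kappa_tA(s))^2\le\rdet A(s)\cdot\rdet\kappa_{t^2}A(s),
\]
and the last factor is bounded above.
\end{proof}

\section{Marked manifolds and their finite covers}\label{s3}

\begin{defn}
A \emph{marked manifold} consists of the following data:
\begin{itemize}
\item a compact connected orientable irreducible 3-manifold $M$, whose boundary is nonempty, incompressible and has no spheres;
\item a representation of $\Gamma=\pi_1(M)$ in $\SL(V)$, where $\dim_\C V=2$;
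\item a $\Gamma$-equivariant choice of a line $\lambda_P\subset V$ for each component $P$ of $\partial\wt M$.
\end{itemize}
\end{defn}

Let $Y_m$ be the tree with a center $o$ and one leg $(1,\lambda),\dots,(m,\lambda)$ for each line $\lambda\subset V$. We also write $o=(0,\lambda)$. An \emph{$m$-cut} of $M$ is a closed two-sided surface $\Sigma$ in the interior of $M$, with an equivariant labeling of the components of $\wt M\setminus\wt\Sigma$ by vertices of $Y_m$. Labels must be adjacent across $\wt\Sigma$, and the label at $P$ must be $(m,\lambda_P)$. For example, a parallel copy of $\partial M$ is a $1$-cut. We call $M$ \emph{minimal} if every $1$-cut satisfies $\chi_-(\Sigma)\ge\chi_-(\partial M)$.

The \emph{$j$-th level} of a $Y_m$-labeling is the $Y_1$-labeling that replaces $(i,\lambda)$ by $(1,\lambda)$ if $i\ge j$, and by $o$ otherwise. Distance in $Y_m$ is the sum of the distances between levels. In particular, an $m$-cut is the disjoint union of $m$ $1$-cuts.

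We define an equivariant sum $Y_a\times Y_b\to Y_{a+b}$ by
\begin{gather*}
(i,\lambda)+(j,\lambda)=(i+j,\lambda),\\
(i,\lambda)+(j,\lambda')=(j,\lambda')+(i,\lambda)=(i-j,\lambda)\qquad(\lambda\ne\lambda',\ i\ge j).
\end{gather*}
Moving either argument to an adjacent vertex moves the sum to an adjacent vertex.

Two moves turn cuts into cuts without increasing $\chi_-$. We may compress $\Sigma$ along a disc whose interior misses $\Sigma$. We may also erase everything in a ball bounded by a sphere component, and give the ball the outside label. The same moves apply to dual surfaces.

\begin{prop}\label{cover}
Every connected finite cover of a minimal marked manifold is minimal.
\end{prop}

\begin{proof}
The proof uses the exchange technique of normal surface theory; compare \cite{TW96}. Since cuts lift to covers, it suffices to treat a regular cover $M'\to M$, with deck group $Q$ of order $d$. Lift a triangulation of $M$ to $M'$. For a surface $\Sigma\subset M'$ in general position, let $w(\Sigma)$ be the vector counting its points on each edge, and let $|\Sigma|$ be their total number. The \emph{cost} of $\Sigma$ is $(\chi_-(\Sigma),|\Sigma|)$, ordered lexicographically. Let $c=(c_1,c_2)$ be the least cost of a $1$-cut of $M'$. Every $m$-cut costs at least $mc$, and we call it \emph{optimal} if it costs $mc$.

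An optimal cut can be made incompressible and free of spheres without changing $w$. Indeed, compressing a component of genus at least two would lower $\chi_-$. A sphere or a compressible torus can be deleted by the two moves, possibly along with other components. By optimality, the deleted components miss the edges.

\smallskip
\emph{Step 1. Given an optimal $a$-cut $\Sigma$ and an optimal $b$-cut $\Sigma'$, there is an optimal $(a+b)$-cut with vector $w(\Sigma)+w(\Sigma')$.}

Among transverse pairs of incompressible optimal cuts without spheres that have this total vector, choose one with the fewest double curves. We claim that all double curves are essential in both surfaces.

Suppose not. Call a disc in $\Sigma$ or $\Sigma'$ \emph{innermost} if it is bounded by a double curve and contains no other. Let $\mu$ be the least value of $|D|$ over innermost discs. For an innermost disc $D$ with $|D|=\mu$, let $\widehat D$ be the disc with the same boundary in the other surface. By irreducibility, replacing $\widehat D$ by $D$ is an isotopy of that surface, so optimality gives $|\widehat D|\le\mu$. Hence $\widehat D$ contains an innermost disc $D^+$ with $|D^+|=\mu$, and $\widehat D\setminus D^+$ misses the edges.

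If $\mu=0$, replacing $\widehat D$ by a push-off of $D$ removes a double curve and preserves both vectors, a contradiction. If $\mu>0$, then $D^+$ is the only innermost disc in $\widehat D$. Choose a periodic orbit $(D_i)_{i\in\Z/r}$ of the map $D\mapsto D^+$. Those $\widehat D_i$ that lie in the same surface are disjoint, since they contain different innermost discs. Replace every $\widehat D_i$ by $D_i$. Each surface changes by an isotopy and keeps its cost. The total vector changes by $\sum_i(w(D_i)-w(D_{i+1}))=0$. Each inserted disc $D_i$ lies in the disc $\widehat D_{i-1}$ removed from the other surface. So after rounding corners there are no new double curves, and the curves $\partial D_i$ have disappeared. This contradiction proves the claim.

Now label the complement of $\wt\Sigma\cup\wt\Sigma'$ by the sum of the two labelings. The four labels around a double curve form a closed walk in a tree, so two opposite ones agree. Resolve the double curve by joining these two quadrants. The result is an $(a+b)$-cut with the required vector. It is assembled from subsurfaces of nonpositive Euler characteristic, so it has no spheres and $\chi_-$ is additive. Thus it is optimal.

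\smallskip
\emph{Step 2. Some optimal $d$-cut has a $Q$-invariant underlying surface $\Sigma^*$.}

Apply Step 1 repeatedly to the $d$ translates of an optimal $1$-cut. We obtain an incompressible optimal $d$-cut without spheres whose vector is $Q$-invariant. It minimizes $|\Sigma|$ in its isotopy class, so it can be isotoped to a normal surface with the same vector \cite[Section 3.3]{Mat07}. A normal surface is determined up to normal isotopy by this vector. We may therefore take it to be the preimage of a normal surface in $M$.

\smallskip
\emph{Step 3. Making the labels invariant.}

Consider $\pi_1(M')$-equivariant $Y_1$-labelings $u$ of the components of $\wt M\setminus\wt\Sigma^*$ that have the prescribed boundary labels, with no adjacency condition. Let $\|u\|$ be the sum, over the components $F$ of $\Sigma^*$, of $\chi_-(F)$ times the distance between the labels across $F$. Taking that many parallel copies of each $F$ gives a $1$-cut, so $\|u\|\ge c_1$. Equality holds for any level of the cut from Step 2.

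If equality holds for $u$ and $u'$, then the two levels of $u+u'$ have total norm at most $2c_1$. So equality holds for both levels. The second level is $u\wedge u'$, which equals $u$ where $u=u'$ and equals $o$ elsewhere. It follows that the meet of all $Q$-translates of $u$ has norm $c_1$. This labeling is $\Gamma$-equivariant, so it gives a $1$-cut of $M$ of complexity $c_1/d$. Hence $c_1\ge d\,\chi_-(\partial M)=\chi_-(\partial M')$.
\end{proof}

\section{$L^2$-acyclicity for marked manifolds}\label{s4}

For a marked manifold $M$, let $C^*(M,\lambda)$ be the complex of $V$-valued cellular cochains on $\wt M$ whose values on the cells of each boundary component $P$ lie in $\lambda_P$. There is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow C^*(M,\lambda)\longrightarrow C^*(M;V)\longrightarrow C^*(\partial M;V/\lambda)\longrightarrow0 .
\end{equation}
This section proves the following.

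\begin{thm}\label{acyclic}
Let $M$ be a minimal marked manifold, and suppose there is a homomorphism $\phi:\Gamma\to\Z$ with free kernel. Then $C^*(M,\lambda)$ is $L^2$-acyclic.
\end{thm}

\subsection{One line at a time}

We need two known results. Gabai \cite[Corollary 6.18]{Gab83} proved that, in a compact oriented 3-manifold, singular surfaces and embedded surfaces define the same Thurston norm on $H_2$. The second is the case without sutures of \cite[Theorem 1.1]{Her18}.

\begin{thm}[Herrmann]\label{herrmann}
Let $D$ be a compact connected oriented irreducible 3-manifold with infinite fundamental group and incompressible boundary $R_-\sqcup R_+$. Suppose that $R_-$ and $R_+$, oriented to be homologous, both minimize $\chi_-$ in their class in $H_2(D;\Z)$. Then $\Htwo_1(R_-)\to\Htwo_1(D)$ is an isomorphism.
\end{thm}

Fix a line $\lambda\subset V$. Let $\Gamma_\lambda$ be its stabilizer, and put $M_\lambda=\wt M/\Gamma_\lambda$. Let $R_\lambda\subset\partial M_\lambda$ be the image of the components $P$ with $\lambda_P=\lambda$. If two such components lie in one $\Gamma$-orbit, they lie in one $\Gamma_\lambda$-orbit. Also the stabilizer of each lies in $\Gamma_\lambda$. So $R_\lambda$ is a closed surface.

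\begin{prop}\label{oneline}
If $M$ is minimal, then $\Htwo_1(R_\lambda)\to\Htwo_1(C)$ is injective for every compact subcomplex $C\subset M_\lambda$ containing $R_\lambda$. The coefficients are $\mathcal U(\Gamma_\lambda)$.
\end{prop}

\begin{proof}
Suppose $a\ne0$ is in the kernel. Pushing $C$ inward and thickening it, we may assume that $C$ is a submanifold with $C\cap\partial M_\lambda=R_\lambda$.

Compress the frontier of $C$ as long as possible. An outward compression enlarges $C$, and an inward one removes a $1$-handle. Both keep $a$ in the kernel. The manifold $M_\lambda$ is irreducible, so a sphere in the frontier bounds a ball, which we add to $C$ or delete from it. In the end the frontier is incompressible and has no spheres. Pass to a component of $C$ on which $a$ is nonzero, and put $R=C\cap R_\lambda$. Then $C$ is irreducible and $\pi_1$-injective, with incompressible boundary.

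We claim that $R$ minimizes $\chi_-$ in its class in $H_2(C;\Z)$. Otherwise $R-R'$ bounds a $3$-chain, for some embedded surface $R'$ in the interior of $C$ with $\chi_-(R')<\chi_-(R)$. This chain has multiplicity $1$ near $R$ and $0$ near $\partial C\setminus R$. Let $B$ be the closure of the region where the multiplicity is at least $1$. Its frontier is a union of components of $R'$.

The subgroup $\Gamma_\lambda$ is an intersection of subgroups of finite index. To see this, choose a basis of $V$ whose first vector spans $\lambda$. The matrix entries of $\Gamma$ lie in a finitely generated ring. An element outside $\Gamma_\lambda$ has a nonzero lower left entry, which survives in some finite quotient of that ring.

By \cite[Lemma 1.4]{Sco78}, $C$ therefore embeds in a finite cover $M'=\wt M/\Gamma'$ with $\Gamma_\lambda\subset\Gamma'$. Let $\wt B\subset\wt M$ be the preimage of $B\subset M_\lambda$. Label $\gamma\wt B$ by $(1,\gamma\lambda)$ for $\gamma\in\Gamma'$. Label thin collars of the remaining boundary components by their own lines, and label everything else by $o$. This is a $1$-cut of $M'$ of complexity less than $\chi_-(\partial M')$. It contradicts Proposition \ref{cover}, and the claim follows.

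If $R=\partial C$, then $[R]=0$, so $R$ consists of tori and $\Htwo_1(R)=0$. This is impossible since $a\neq0$. Otherwise let $D$ be the double of $C$ along $\partial C\setminus R$. It is irreducible, and its boundary consists of $R$ and its mirror image, both incompressible. A surface in $D$ homologous to $R$ folds to a singular surface in $C$ homologous to $R$. By Gabai's theorem and the claim, $R$ minimizes $\chi_-$ in $D$, and by symmetry so does its mirror image.

Theorem \ref{herrmann} now shows that $\Htwo_1(R)\to\Htwo_1(D)$ is injective. Hence so is $\Htwo_1(R)\to\Htwo_1(C)$. The dimension of the kernel of the last map is the same over $\pi_1(D)$ and over $\Gamma_\lambda$, because $\pi_1(C)$ injects into both. This contradicts $a\ne0$.
\end{proof}

\subsection{Separation of colors in a handlebody}\label{handle}

Let $H$ be a handlebody, and let $V$ be a two-dimensional representation of $\Lambda=\pi_1(H)$. Let $\Phi\subset\partial H$ be a compact subsurface. Suppose a line in $V$ is assigned equivariantly to each component of $\partial\wt H\setminus\wt\Phi$. Let $C^*(H,\Phi,\lambda)$ be the complex of $V$-valued cochains on $\wt H$ that vanish on $\wt\Phi$ and take values in the assigned line on the other boundary cells. It is the kernel of the surjection $C^*(H,\Phi;V)\to C^*(\partial H,\Phi;V/\lambda)$, so its homotopy type does not depend on the cell structure.

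We use the following cell structure. Choose disjoint meridian discs cutting $H$ into balls. Triangulate $\partial H$ so that $\Phi$ and the boundaries of the discs are subcomplexes. The discs and balls are the only other cells. Thus all vertices and edges lie on $\partial H$.

The \emph{color} of a boundary cell outside $\wt\Phi$ is its assigned line. For a $1$-cochain $\alpha$, let $\alpha_\lambda$ agree with $\alpha$ on edges of color $\lambda$ and vanish on all other edges.

\begin{thm}\label{sep}
If $\alpha\in C^1(H,\Phi,\lambda)$ is a square summable cocycle, then so is each $\alpha_\lambda$.
\end{thm}

\begin{proof}
A boundary triangle involves at most one color. So we only need to show that $\alpha_\lambda$ sums to zero around each meridian disc $f$ of $\wt H$.

The balls $b$ and discs $f$ of $\wt H$ are the vertices and edges of a locally finite tree, on which $\Lambda$ acts freely and cocompactly. Let $\mathcal Z$ be the space of all square summable $1$-cocycles. Let $Z_b$ and $W_f$ be the finite-dimensional spaces of their restrictions to $\partial b$ and $\partial f$. Orient the discs invariantly, and define
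\[
\delta:\bigoplus_fW_f^*\longrightarrow\bigoplus_bZ_b^*,\qquad
(\delta\eta)_b(\beta)=\sum_{f\subset\partial b}\pm\,\eta_f(\beta|_{\partial f}),
\]
where the signs are incidence numbers.

\smallskip
\emph{Step 1. For every finite-dimensional representation $E$ of $\Lambda$, the twist $\delta\otimes E$ is injective on square summable elements.}

Let $\eta$ be square summable with $\delta\eta=0$, and let $\beta\in\mathcal Z$. Then $f\mapsto\eta_f(\beta|_{\partial f})$ is an absolutely summable flow on the tree without divergence. Its value on an edge equals the total flux through the edges at distance $r$ on one side, and this tends to $0$ as $r\to\infty$. So the flow vanishes. The restrictions $\beta|_{\partial f}$ fill $W_f$, hence $\eta=0$. Thus $\delta$ is injective, and Theorem \ref{twist} gives the same for $\delta\otimes E$.

\smallskip
\emph{Step 2. The moments vanish.}

Each $\alpha\in\mathcal Z$ is the coboundary of a map $F$ from the vertices of $\wt H$ to $V$. Extend $F$ affinely over the edges, so that $F(\partial f)$ is a closed polygon in $V$. We claim that
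\begin{equation}\label{moment}
\int_{F(\partial f)}\theta=0
\end{equation}
for all $\alpha$, $F$ and $f$, and for every holomorphic $1$-form $\theta$ on $V$ with polynomial coefficients.

We induct on the degree $k$ of the coefficients. For $k=0$, \eqref{moment} says that the polygon is closed. Let $k\ge1$, and let $E$ be the dual of the space of forms whose coefficients are homogeneous of degree $k$. Translating such a form changes it by forms of lower degree. By induction, the integral in \eqref{moment} is therefore unchanged when a constant is added to $F$. So it defines a homogeneous polynomial map
\[
I_f:W_f\longrightarrow E
\]
of degree $k+1$. The family $(I_f)$ is $\Lambda$-equivariant.

The map $F$ sends the edges of a boundary triangle into one complex affine line, and $\theta$ is exact on that line. Summing over the boundary triangles of a ball $b$ gives
\begin{equation}\label{conserve}
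\sum_{f\subset\partial b}\pm\,I_f(\beta|_{\partial f})=0\qquad\text{for all }\beta\in Z_b .
\end{equation}
Fix $\alpha\in\mathcal Z$, and let $\eta_f\in W_f^*\otimes E$ be the derivative of $I_f$ at $\alpha|_{\partial f}$. Differentiating \eqref{conserve} gives $(\delta\otimes E)\eta=0$. By equivariance and cocompactness,
\[
\|\eta_f\|\le \text{const}\cdot\|\alpha|_{\partial f}\|^k
\]
in the invariant norms. Since $k\ge1$, $\eta$ is square summable. So $\eta=0$ by Step 1. Euler's identity gives $(k+1)I_f(\alpha|_{\partial f})=\eta_f(\alpha|_{\partial f})=0$, which proves \eqref{moment}.

\smallskip
\emph{Step 3. Each color closes up.}

Fix $f$. For $p\in V$, let $n(p,\lambda)$ be the number of sides of $F(\partial f)$ of color $\lambda$ that end at $p$, minus the number that start at $p$. Choose a vector $v_\lambda$ spanning each color that occurs. For $\xi,\xi'\in V^*$, equation \eqref{moment} extends by Taylor expansion to $\theta=e^{\xi}\,d\xi'$. Integrating along each side gives, for generic $\xi$,
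\[
\sum_p\Big(\sum_\lambda n(p,\lambda)\frac{\xi'(v_\lambda)}{\xi(v_\lambda)}\Big)e^{\xi(p)}=0 .
\]
The functions $\xi\mapsto e^{\xi(p)}$ are linearly independent over the rational functions, so each inner sum vanishes. The fractions for different lines have different poles, so every $n(p,\lambda)$ is zero. The sum of $\alpha_\lambda$ around $\partial f$ is $\sum_pn(p,\lambda)\,p=0$.
\end{proof}

\subsection{Proof of Theorem \ref{acyclic}}

By \eqref{seq} and Theorem \ref{twist}, the complex has $b^0=b^3=0$. Its Euler characteristic is $2\chi(M)-\chi(\partial M)=0$. So it suffices to show $b^1=0$. Suppose that $b^1>0$.

The group $\Gamma$ contains a closed surface group, so $\phi\ne0$, and we may assume that $\phi$ is onto. Choose an incompressible surface $\Phi\subset M$ dual to $\phi$, without sphere or disc components. The curves of $\partial\Phi$ are then essential in $\partial M$. Let $M_n$ be the $n$-fold cyclic cover defined by $\phi$, and let $\Phi_0\subset M_n$ be one of the $n$ copies of $\Phi$.

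The complex $C^*(M_n,\lambda)$ has first $L^2$-Betti number $nb^1$. The cochains vanishing on $\Phi_0$ form a subcomplex, and the rank of the quotient is independent of $n$. For large $n$, this subcomplex therefore has positive first $L^2$-Betti number.

Each component $H$ of $M_n$ cut along $\Phi_0$ is irreducible, and its fundamental group injects into $\ker\phi$. So $H$ is a handlebody. The subcomplex is the direct sum of the complexes induced from the $C^*(H,\Phi,\lambda)$, where $\Phi$ now denotes the copies of $\Phi_0$ in $\partial H$. Hence one of these complexes has $b^1>0$. By Proposition \ref{cover} we may replace $M$ by $M_n$. We regard this $H$ as a submanifold of $M$, with the cell structure of Section \ref{handle}.

There is a square summable cocycle $\alpha$ on $\wt H$ that is not a limit of coboundaries. By Theorem \ref{sep}, it is an orthogonal sum of cocycles $\alpha_\lambda$. So some $\alpha_\lambda$ is not a limit of coboundaries either. Fix this $\lambda$, and put $\Lambda_\lambda=\Lambda\cap\Gamma_\lambda$. The cells of color $\lambda$ form finitely many $\Lambda_\lambda$-orbits. Define
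\[
X\subset\wt H/\Lambda_\lambda\subset M_\lambda
\]
to be the union of the closed balls whose boundary contains such a cell. It is a compact disjoint union of handlebodies. The closure of the cells of color $\lambda$ is a subsurface $R\subset\partial X\cap R_\lambda$.

Consider the cochain complex of $(X,\overline{\partial X\setminus R})$, for the $\Lambda_\lambda$-covering, twisted by the one-dimensional representation $\lambda$. Its $0$-cochains and $1$-cocycles are exactly those of $C^*(H,\Phi,\lambda)$ that are supported on cells of color $\lambda$. So it has $b^1>0$. By Theorem \ref{twist}, the untwisted complex also has $b^1>0$. Poincar\'e--Lefschetz duality gives $\Htwo_2(X,R)\ne0$. Since $X$ has the homotopy type of a graph, the map
\[
\Htwo_1(R)\longrightarrow\Htwo_1(X)
\]
is not injective. This remains true after inducing the coefficients to $\mathcal U(\Gamma_\lambda)$.

Every component of $\overline{R_\lambda\setminus R}$ is closed or has an essential boundary curve, so it carries an element of infinite order. By excision and duality, $\Htwo_2(R_\lambda,R)=0$. Thus $\Htwo_1(R)$ injects into $\Htwo_1(R_\lambda)$. It follows that $\Htwo_1(R_\lambda)\to\Htwo_1(R_\lambda\cup X)$ is not injective. This contradicts Proposition \ref{oneline}. \qed

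\section{Growth of twisted $L^2$-torsion at ideal points}\label{s5}

\subsection{The residual complex}

Put $z=s^2$. Let $\mathcal O'\supset\mathcal O$ be the ring of holomorphic germs in $s$, with field of fractions $K'$. A vertex $v$ of $T$ is a homothety class of $\mathcal O$-lattices in $K^2$. Extending scalars and rescaling by a power of $s$ gives a unique $\mathcal O'$-lattice $L_v\subset K'^2$ whose bases have unit determinant. The assignment $v\mapsto L_v$ is $G$-equivariant. Put $V_v=L_v/sL_v$.

If $v'$ is adjacent to $v$, then in a suitable basis
\[
L_v=\langle e_1,e_2\rangle,\qquad L_{v'}=\langle s^{-1}e_1,se_2\rangle,\qquad L_v\cap L_{v'}=\langle e_1,se_2\rangle .
\]
The image of $L_v\cap L_{v'}$ in $V_v$ is a line $\lambda(v,v')$. This identifies the neighbors of $v$ with the lines in $V_v$. The displayed bases show that the natural map
\begin{equation}\label{split}
(L_v\cap L_{v'})/s(L_v\cap L_{v'})\longrightarrow\lambda(v,v')\oplus\lambda(v',v)
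\end{equation}
is an isomorphism.

Let $S$ be a dual surface. Choose a cell structure on $N$ in which a collar $S\times I$ has a product structure. The \emph{pieces} are the components of the complement of the open collar. Assign the lattice $L_v$ to each cell of $\wt N$ in a piece labeled $v$. Assign $L_v\cap L_{v'}$ to each cell $\sigma\times I$ between the labels $v$ and $v'$. The lattice of a cell is contained in those of its faces. So these lattices form a subcomplex of $C_*(\wt N)\otimes K'^2$ that is free over $\mathcal O'G$.

Choose a basis of the lattice for one cell in each orbit. This gives a family $C(s)$ of based $\C G$-complexes, holomorphic near $s=0$ and with fixed finite support. We call $P(N,S):=C(0)$ the \emph{residual complex}.

For small $s\neq0$, $C(s)$ is the complex twisted by $\rho_{s^2}$, written in a new basis. The change of basis has unit determinant on the cells of the pieces. On each cell $\sigma\times I$ its determinant is $s$ times a unit. Since $\dim(\sigma\times I)=\dim\sigma+1$, we get
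\begin{equation}\label{rescale}
\tautwo(N,\rho_{s^2})=|u(s)|\cdot|s|^{\chi(S)}\cdot\tautwo(C(s))
\end{equation}
for a unit $u\in\mathcal O'$.

\begin{prop}\label{closed}
Let $W$ be a closed aspherical orientable irreducible 3-manifold with a finite cover that fibers over the circle, and let $\rho:\pi_1(W)\to\SL(2,K)$. Let $S$ be an incompressible dual surface without spheres such that $\chi_-(S)=x_W(\rho)$. Then $P(W,S)$ is $L^2$-acyclic.
\end{prop}

\begin{proof}
If $S$ is empty, then $P(W,S)$ is a twist of $C_*(\wt W)$. The latter is $L^2$-acyclic by \cite[Theorem 1.39]{Luc02}, and Theorem \ref{twist} applies.

Suppose that $S$ is nonempty. Let $M$ be a piece, and let $v$ be the label of a lift $\wt M$. Then $M$ is a marked manifold, with $V=V_v$ and with the lines $\lambda(v,v')$ given by the adjacent labels.

By \eqref{split}, $P(W,S)$ is a direct sum over the pieces. The summand for $M$ is induced from the mapping cone of the inclusion $C_*(\partial M;\lambda)\to C_*(M;V)$. This cone is homotopy equivalent to the quotient complex. The invariant symplectic form on $V$ identifies the dual of the quotient with $C^*(M,\lambda)$. So we must show that $C^*(M,\lambda)$ is $L^2$-acyclic.

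First, $M$ is minimal. Indeed, $Y_1$ is the ball of radius one about $v$ in $T$, so a $1$-cut $\Sigma$ relabels $M$ by vertices of $T$. Since $\SL(2,K)$ preserves the bipartition of $T$, no component of $S$ has $M$ on both sides. The new labels therefore define a dual surface in which $\partial M$ is replaced by $\Sigma$. The choice of $S$ gives $\chi_-(\Sigma)\ge\chi_-(\partial M)$.

Let $W'\to W$ be a fibered finite cover, with fiber group $\Pi$ and fibration class $\phi$. Let $M'$ be a component of the preimage of $M$, and put $\Gamma'=\pi_1(M')$. By Proposition \ref{cover}, $M'$ is minimal, and it suffices to prove acyclicity for $M'$. If $\Gamma'\cap\Pi$ has infinite index in $\Pi$, then it is free, and Theorem \ref{acyclic} applies.

Suppose instead that $\Gamma'\cap\Pi$ has finite index in $\Pi$. The group $\Gamma'$ has infinite index in $\pi_1(W')$, because $H_3(\Gamma';\Z)=0$. Hence $\phi(\Gamma')=0$, and $\Gamma'$ is a closed orientable surface group. Thus $M'=F\times I$ by \cite[Chapter 10]{Hem76}. Let $\lambda_0,\lambda_1$ be the invariant lines at the two ends $F_0,F_1$. If they are different, then
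\[
C^*(M',\lambda)=C^*(M',F_1;\lambda_0)\oplus C^*(M',F_0;\lambda_1),
\]
which is contractible. If they are equal, then the empty surface is a $1$-cut, so $F$ is a torus. In that case \eqref{seq} and Theorem \ref{twist} give acyclicity.
\end{proof}

\begin{prop}\label{general}
In the situation of Theorem \ref{A}, there is a dual surface $S$ such that $-\chi(S)=x_N(\rho)$ and $P(N,S)$ is $L^2$-acyclic.
\end{prop}

\begin{proof}
If $N$ is closed, take a dual surface of least complexity. Make it incompressible and free of spheres by the two moves of Section \ref{s3}, and apply Proposition \ref{closed}.

Otherwise let $W$ be the double of $N$, and extend $\rho$ to $\pi_1(W)$ by the folding map. The manifold $W$ is irreducible and aspherical. It is covered by the double of a fibered finite cover of $N$, so it is virtually fibered.

A disc or sphere component of a dual surface in $N$ cuts off a ball and can be erased. So some dual surface of least complexity has no such components. Doubling it shows that $x_W(\rho)\le2x_N(\rho)$.

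Choose $S_W\subset W$ as in Proposition \ref{closed}, and isotope it to meet $\partial N$ transversely in essential curves. Its two halves $S_1,S_2$ are dual surfaces in $N$ without discs or spheres, and
\[
-\chi(S_1)-\chi(S_2)=x_W(\rho)\le 2x_N(\rho).
\]
Hence $-\chi(S_1)=-\chi(S_2)=x_N(\rho)$.

The complex $P(W,S_W)$ is the union of the complexes induced from $P(N,S_1)$ and $P(N,S_2)$. Their intersection is the part lying over $\partial N$. It is built by extensions from twisted complexes of $\pi_1$-injective circles, annuli and tori, so it is $L^2$-acyclic by Theorem \ref{twist}. The Mayer--Vietoris sequence shows that $P(N,S_1)$ is $L^2$-acyclic.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $S$ as in Proposition \ref{general}. Since $G$ is virtually RFRS, Lemma \ref{bounded} gives $\tautwo(C(s))\asymp1$. By \eqref{rescale},
\[
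\tautwo(N,\rho_z)\asymp|s|^{-x_N(\rho)}=|z|^{-x_N(\rho)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Keep the same $S$. Apply Theorem \ref{kielak} to the total Laplacian $A=\partial\partial^*+\partial^*\partial$ of $P(N,S)$. This gives a subgroup $G_1$ of finite index $d$ and an epimorphism $\psi:G_1\to\Z$.

The substitution $g\mapsto t^{\psi(g)}$ maps the Novikov ring to $\C((t))$. So the image of $A$ over $\C[t^{\pm1}]$ has nonzero determinant. Choose a root of unity $\zeta$ at which this determinant does not vanish. Let $\alpha$ be the representation of $G$ induced from $g\mapsto\zeta^{\psi(g)}$. It has dimension $d$ and finite image.

With coefficients in $\alpha$, the null-homotopic chain map $A$ is invertible, so $P(N,S)$ is acyclic. The Reidemeister torsion of $C(s)$ with these coefficients is therefore holomorphic and nonzero at $s=0$. The change of basis used in \eqref{rescale} now contributes $s^{d\chi(S)}$ times a unit. This is a pole of order $d\cdot x_N(\rho)/2$ in $z$.
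\end{proof}

\subsection{Two examples}

Let $\rho_z=z^\phi\oplus z^{-\phi}$ with $\phi\in H^1(N;\Z)$. Then $G$ preserves a line in $T$ and translates along it by $2\phi$. Retracting $T$ onto this line shows that $x_N(\rho)$ is twice the Thurston norm of $\phi$. The torsion $\tautwo(N,\rho_z)$ is the product of the $L^2$-Alexander torsions at $|z|$ and $|z|^{-1}$. So Theorem \ref{A} says that the degree of the $L^2$-Alexander torsion is the Thurston norm.

Now let $N$ be the exterior of the figure-eight knot. Its curve of irreducible characters has two ideal points. At each of them an eigenvalue $z$ of the meridian $\mu$ is a local parameter, and the eigenvalues of the longitude have order $\pm4$. Hence some dual surface meets $\partial N$ in exactly two curves of slope $4$ or $-4$, and no dual surface has fewer essential boundary curves. By Thurston's classification \cite[Section 4.10]{Thu79}, the connected orientable essential surfaces with these slopes are twice-punctured tori, and there is no closed essential surface. So $x_N(\rho)=2$, and at both ideal points
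\[
\tautwo(N,\rho_z)\asymp|\operatorname{tr}\rho_z(\mu)| .
\]

\end{document}
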